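\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\graph}{graph}
\newcommand{\ga}{\gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tv}{\tilde v}
\newcommand{\tp}{\tilde\psi}
\newcommand{\vp}{\varphi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[The inverse $F$-curvature flow on a finite time interval]
{The inverse $F$-curvature flow in ARW spaces as a parabolic problem on a finite time interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"oner proved that the flow $\dot x=-F^{-1}\nu$, $F\in(K^*)$, of a convex
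hypersurface near the future singularity of an ARW space exists for all times
and converges smoothly after rescaling. We give a short proof of this theorem.
In suitable variables the flow is a concave, uniformly parabolic equation on a
bounded time interval, so that existence and convergence follow from the same
a priori estimates. The sign condition on the curvature of the limit metric
turns out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Consider a globally hyperbolic spacetime $N=N^{n+1}$ with a future end
$[a,b)\times S_0$, $S_0$ compact, on which the metric has the form
\begin{equation}
\breve g=e^{2\tp}\{-d\tau^2+\sigma_{ij}(\tau,x)dx^idx^j\},\qquad
\tp=f(\tau)+\psi(\tau,x),
\end{equation}
the time function $\tau=x^0$ being future directed. Following Gerhardt
\cite{ARW}, we call $N$ \emph{asymptotically Robertson--Walker} (ARW) if two
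sets of conditions hold as $\tau\to b$. First, $e^{-2f}\breve g$ converges
uniformly, together with all space and time derivatives, to
$-d\tau^2+\bar\sigma$, where $\bar\sigma$ is a smooth Riemannian metric on
$S_0$. Second, there is $\omega\in\mathbb R$ with
$\tg=\frac12(n+\omega-2)>0$ such that
\begin{equation}\label{f1}
f'<0,\qquad f\to-\infty,\qquad |f'|^2e^{2\tg f}\to m>0,
\end{equation}
the function $\zeta=f''+\tg|f'|^2$ has a finite limit, and
\begin{equation}\label{f2}
|f^{(j)}|+|\zeta^{(j)}|\le c_j|f'|^j\qquad\forall\,j\ge1 .
\end{equation}
We put $\ga=\tg/n$.

\begin{rem}
By Lemma \ref{Lf} below $b$ is finite, and we normalize $b=0$. A spacelike
hypersurface is called \emph{convex} if its principal curvatures with respect
to the past directed normal $\breve\nu$ lie in the open positive cone
$\Gamma_+$. Quantities formed with $\breve g$ carry the accent $\breve{\ }$.
\end{rem}

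The result to be proved is the following. The class $(K^*)$ is recalled in
Definition \ref{DK}.

\begin{theorem}\label{main}
For every ARW space $N$ there is $\epsilon=\epsilon(N,\breve g)>0$ with the
following property. Let $F\in C^\infty(\Gamma_+)\cap C^0(\bar\Gamma_+)$ be of
class $(K^*)$, homogeneous of degree one, with $F(1,\dots,1)=n$. Let $M_0$ be a
smooth, spacelike, convex graph over $S_0$ with $-\epsilon<\inf_{M_0}x^0<0$.

\textup{(i)} The inverse $F$-curvature flow
\begin{equation}\label{flow}
\dot x=-\breve F^{-1}\breve\nu
\end{equation}
starting from $M_0$ exists for all $t\ge0$. Its leaves are convex graphs
$M(t)=\graph u(t,\cdot)$.

\textup{(ii)} The function $\tilde u=ue^{\ga t}$ satisfies
$-c_2\le\tilde u\le-c_1<0$ and converges in $C^\infty(S_0)$ to a smooth
function $\tilde u_\infty$ as $t\to\infty$.

\textup{(iii)} The induced metrics satisfy
\[
e^{\frac2nt}\breve g_{ij}\to
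(\tg^2m)^{\frac1{\tg}}(-\tilde u_\infty)^{\frac2{\tg}}\,\bar\sigma_{ij}
\qquad\text{in }C^\infty(S_0).
\]

\textup{(iv)} The trace-free second fundamental form satisfies
\[
\breve F^{-1}\big|\breve h^j_i-\tfrac1n\breve H\delta^j_i\big|\le ce^{-2\ga t},
\qquad
\big|\breve h^j_i-\tfrac1n\breve H\delta^j_i\big|
\le ce^{-\frac1{2n}(n+\omega-4)t}.
\]
In particular it tends to zero if $n+\omega-4>0$.
\end{theorem}

This is the main theorem of Kr\"oner \cite{Kr}. He assumes in addition that
$\bar\sigma$ has non-negative sectional curvature when $\tg<1$, and that
$\tau\zeta'$ has a limit; we use neither assumption. The corresponding theorem
for the mean curvature is due to Gerhardt \cite{CG,ARW}, and Enz \cite{Enz}
treated the scalar curvature. These works also continue the rescaled flow
across the singularity. That is a separate statement, which we do not discuss.

Section \ref{S2} fixes the notation and states the parabolic estimates that we
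quote. In Sections \ref{S3}--\ref{S6} we bound the height, the tilt, the speed,
the principal curvatures and the rescaled gradient, each by one application of
the maximum principle. Section \ref{S7} gives the estimates of all orders and
part (i) of the theorem, and Section \ref{S8} gives parts (ii)--(iv).

Let us explain how the argument differs from that of \cite{Kr}, which follows
the plan of \cite{ARW}. There, existence is proved first, by estimates on
compact sets. A second series of estimates then improves the decay of the
gradient and of the second fundamental form in several rounds, and the
derivatives of the second fundamental form are bounded inductively from their
evolution equations. We use instead the variables
\begin{equation}\label{vars}
\vp=f(u)+\frac tn,\qquad s=-e^{-2\ga t}\in[-1,0).
\end{equation}
The function $-\vp$ is bounded and convex at the natural scale of the
singularity. Hence a single curvature estimate covers all times. In the time
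$s$ the equation for $\vp$ does not degenerate at $s=0$. Hence the sharp decay
of the curvature and all higher estimates follow from interior regularity, and
$t=\infty$ is handled like a finite time.

Several ingredients are borrowed. Bounding the tilt by convexity is Gerhardt's
idea \cite[Theorem 2.7.11]{CP}, and Lemma \ref{Ltilt} is a variant of a
weighted estimate in \cite[Section 4]{Kr}. The form of the test function in
Lemma \ref{Lcurv} and the treatment of the third order terms come from
\cite{Indiana} and are also used in \cite{Kr}. Differentiating the scalar
equation to bound the speed and the gradient is customary for inverse curvature
flows since \cite{Ge90,Ur}. The rescaling in Theorem \ref{Thigh} is a standard
device of regularity theory. All five estimates are proved in full below, and
no result of \cite{Kr} is used.

We end this section with the elementary properties of $f$, cf.\ \cite[Section 3]{ARW}.

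\begin{lem}\label{Lf}
The endpoint $b$ is finite. With $b=0$ and $r=-1/f'>0$ we have, as $\tau\to0$,
\begin{equation}\label{flim}
re^{-\tg f}\to\frac1{\sqrt m},\qquad
\tau e^{-\tg f}\to-\frac1{\tg\sqrt m},\qquad r^2f''\to-\tg .
\end{equation}
\end{lem}

\begin{proof}
The positive function $e^{\tg f}$ tends to $0$, and its derivative tends to
$-\tg\sqrt m$. This gives $b<\infty$ and the first two limits. The third follows
from $r^2f''=r^2\zeta-\tg$.
\end{proof}

\section{Notations and definitions}\label{S2}

We write $D$ for the connection of $\bar\sigma$. A dot on a tensor depending on
$\tau$ means $\partial_\tau$. Such a tensor is called \emph{flat} if it tends to
zero uniformly, with all its derivatives, as $\tau\to0$. By Taylor's theorem the
tensor and each of its derivatives are then $O(|\tau|^j)$ for every $j$. By
hypothesis $\psi$ and $\sigma-\bar\sigma$ are flat.

We take $\epsilon$ so small that on $\{-\epsilon\le\tau<0\}$
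\begin{equation}\label{small}
f\le0,\qquad f'\le-2,\qquad f''\le-2,\qquad
\tfrac12|\dot\sigma|_\sigma+|\dot\psi|+|D\psi|_\sigma\le1 .
\end{equation}
It will be decreased once more after Corollary \ref{Cflat}.

For a spacelike graph $M=\graph u$ put
\[
\xi^i=\sigma^{ij}u_j,\qquad v^2=1-|\xi|_\sigma^2,\qquad \tv=v^{-1},\qquad
g_{ij}=\sigma_{ij}-u_iu_j\ge v^2\sigma_{ij},
\]
where all ambient quantities are evaluated at $(u,x)$. Then
$\breve g_{ij}=e^{2\tp}g_{ij}$ and $\breve\nu=-\tv e^{-\tp}(1,\xi)$. In the metric
$-d\tau^2+\sigma$, the second fundamental form of $M$ is $\tv$ times the
restriction to $M$ of the Hessian of $\tau-u$. The conformal factor adds the
normal derivative of $\tp$ to each principal curvature. This gives
\begin{equation}\label{A}
A:=ve^{\tp}(\breve h^j_i)=g^{-1}(E-D^2u)-f'I,
\end{equation}
where
\begin{equation}\label{E}
E_{ij}=-\tfrac12\dot\sigma_{ij}+C^k_{ij}u_k
+\tfrac12\xi^k(\dot\sigma_{ki}u_j+\dot\sigma_{kj}u_i)
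-(\dot\psi+\psi_k\xi^k)g_{ij}
\end{equation}
and $C^k_{ij}=\frac12\sigma^{kl}(D_i\sigma_{lj}+D_j\sigma_{li}-D_l\sigma_{ij})$.
Thus $E$ is a polynomial of degree at most three in $Du$ with flat coefficients.

As usual, a smooth symmetric function $F$ on $\Gamma_+$ is regarded as a smooth
function of positive definite symmetric matrices, with derivatives $F^{ij}$ and
$F^{ij,kl}$, cf.\ \cite[Section 2.1]{CP}.

\begin{defi}\label{DK}
$F$ is of class $(K^*)$ if $(F^{ij})>0$ in $\Gamma_+$, $F=0$ on
$\partial\Gamma_+$, and there is $\epsilon_0>0$ such that, at every
$h=\operatorname{diag}(\kappa_i)>0$ and for every symmetric $(\eta_{ij})$,
\begin{align}
F^{ij,kl}\eta_{ij}\eta_{kl}&\le F^{-1}(F^{ij}\eta_{ij})^2
-\sum_{i,j}F^{ii}\kappa_j^{-1}\eta_{ij}^2,\label{K}\\
\sum_iF^{ii}\kappa_i^2&\ge\epsilon_0F\sum_i\kappa_i.\label{Kstar}
\end{align}
\end{defi}

Our $F$ has degree one, so $\sum F^{ii}\kappa_i=F$. The right side of \eqref{K}
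is then non-positive by the Cauchy--Schwarz inequality, and $F$ is concave. In
particular
\begin{equation}\label{trace}
\cF:=\sum_iF^{ii}=F(h)+F^{ij}(\delta_{ij}-h_{ij})\ge F(I)=n .
\end{equation}

Up to tangential diffeomorphisms, \eqref{flow} is the scalar equation
\begin{equation}\label{scalar}
u_t=P(x,u,Du,D^2u):=\frac{v^2}{F(A)} .
\end{equation}
It is parabolic on convex spacelike graphs, because
$P^{ij}:=\partial P/\partial u_{ij}=v^2F^{-2}F^{ij}>0$. By short time existence,
cf.\ \cite[Section 2.5]{CP}, there is a maximal interval $[0,T^*)$ on which it
has a smooth solution with convex spacelike graphs. Since $u_t>0$, these stay in
$\{\tau>-\epsilon\}$. The positive constants $c,C$ below may depend on $N$, $F$
and $M_0$, but not on $t$. We write $X\approx Y$ for $cY\le X\le CY$.

Finally we state the parabolic estimates that we need. Let
$Q_\rho=(-\rho^2,0]\times B_\rho\subset\mathbb R\times\mathbb R^n$, and let
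$|\cdot|_{\alpha}$, $|\cdot|_{2+\alpha}$ be the parabolic H\"older norms.

\begin{theorem}[Krylov]\label{TK}
Let $\phi$ be a smooth solution of
$\phi_s=G(s,y,\phi,\partial\phi,\partial^2\phi)$ in $Q_1$ with
$|\phi|+|\partial\phi|+|\partial^2\phi|\le\Lambda$. Assume that, for fixed
$(s,y,z,p)$, the function $G(s,y,z,p,X)$ is concave in $X$ on a convex open set.
Assume also that at all points over $Q_1$ within distance $\Lambda^{-1}$ of the
set of jets $(s,y,\phi,\partial\phi,\partial^2\phi)$ the following holds: $G$ is
defined and smooth, $\partial G/\partial X\ge\Lambda^{-1}I$, and the
$(y,z,p,X)$-derivatives of $G$ and $G_s$ of orders $0,1,2$ are bounded by
$\Lambda$. Then $|\phi|_{2+\alpha;Q_{1/2}}\le C$, where $\alpha\in(0,1)$ and $C$
depend only on $n$ and $\Lambda$.
\end{theorem}

See \cite[Section 5.5]{Kry} or \cite[Chapter XIV]{Li}. It does no harm that $G$
is controlled only near the jets. On cylinders of a small fixed size $G$ may be
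replaced by the infimum of its tangent planes in $X$ at the values of
$\partial^2\phi$. This yields a Bellman equation with H\"older coefficients,
defined for all $X$, for which see \cite{Wa}.

We also use the interior Schauder estimate \cite[Chapter IV]{Li}: a solution of
a linear uniformly parabolic equation in $Q_1$, with coefficients bounded in
$|\cdot|_\alpha$ and right side $k$, satisfies
$|\phi|_{2+\alpha;Q_{1/2}}\le C(\sup|\phi|+|k|_{\alpha;Q_1})$.

\section{$C^0$-estimates}\label{S3}

\begin{lem}\label{LC0}
The function $\vp=f(u)+t/n$ satisfies
\[
\min\vp(0,\cdot)-\epsilon\le\vp\le\max\vp(0,\cdot)+\epsilon .
\]
Consequently, along the flow,
\begin{equation}\label{scales}
|u|\approx r\approx e^{-\ga t},\qquad -f''\approx e^{2\ga t},\qquad
e^{\tp}\approx e^{-t/n}.
\end{equation}
\end{lem}

\begin{proof}
Where $Du=0$ we have
$A=-\sigma^{-1}(D^2u+\frac12\dot\sigma)-(f'+\dot\psi)I$. By \eqref{small},
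$F(A)\ge n(|f'|-1)$ at a spatial maximum of $u$, and $F(A)\le n(|f'|+1)$ at a
spatial minimum. At these points we therefore have, respectively,
\[
(\vp+u)_t=\tfrac1n-(|f'|-1)u_t\ge0,\qquad
(\vp-u)_t=\tfrac1n-(|f'|+1)u_t\le0 .
\]
Both functions $f(\tau)\pm\tau$ are strictly decreasing. Hence $\min(\vp+u)$ is
non-decreasing in $t$, and $\max(\vp-u)$ is non-increasing. Since
$-\epsilon<u<0$, this proves the bounds for $\vp$. Now \eqref{scales} follows
from \eqref{flim}.
\end{proof}

\section{$C^1$-estimates---Uniform spacelikeness}\label{S4}

\begin{lem}\label{Ltilt}
Every convex spacelike graph in $\{\tau>-\epsilon\}$ satisfies
\begin{equation}\label{tilt}
\tv\le e^{2(\max f(u)-f(u))}.
\end{equation}
In particular $\tv\le C$ along the flow.
\end{lem}

\begin{proof}
Differentiating $v^2=1-\sigma^{ij}(u,x)u_iu_j$ in the direction $\xi$ gives
\[
\tfrac12\xi(v^2)=-D^2u(\xi,\xi)
+\tfrac12\big(D_\xi\sigma+|\xi|_\sigma^2\dot\sigma\big)(\xi,\xi).
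\]
We insert \eqref{A} and \eqref{E} and use $g(\xi,\xi)=v^2|\xi|_\sigma^2$. This yields
\[
\xi(\log v)=\tv^2g(A\xi,\xi)+(f'+\dot\psi+\psi_k\xi^k)|\xi|_\sigma^2
+\tfrac12\dot\sigma(\xi,\xi)\ge(f'-1)|\xi|_\sigma^2 .
\]
Hence $\xi(\log v-2f(u))\ge(|f'|-1)|\xi|_\sigma^2$. At a minimum of
$\log v-2f(u)$ we thus have $\xi=0$ and $v=1$, which proves \eqref{tilt}. Along
the flow the oscillation of $f(u)$ equals that of $\vp$, which is bounded.
\end{proof}

\begin{cor}\label{Cflat}
Let $U$ be a bilinear form on $S_0$ that is a polynomial in $Du$ with flat
coefficients. If $\epsilon$ is small, depending only on $N$ and $U$, then on
every convex spacelike graph in $\{\tau>-\epsilon\}$
\begin{equation}\label{flatsmall}
|f'|\,|U(V,V)|\le\tfrac12g(V,V)\qquad\forall\,V\in TS_0 .
\end{equation}
\end{cor}

\begin{proof}
We have $|Du|_\sigma<1$ and $\sigma\le\tv^2g$. Since $f\le0$, \eqref{tilt} gives
$|f'|\tv^2\le|f'|e^{-4f}$. By \eqref{flim} the last expression grows only like a
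power of $|u|^{-1}$.
\end{proof}

We now fix $\epsilon$ so that \eqref{flatsmall} holds for three forms:
$\dot\sigma$; the derivative $\dot E$ of $E$ with respect to $u$ at fixed $x$
and $Du$; and
\begin{equation}\label{U0}
U_0=-\tfrac12\dot\sigma-2\,du\otimes(\dot\psi\,du+D\psi)-\dot\psi\,g .
\end{equation}
This choice depends only on $(N,\breve g)$.

\section{$C^2$-estimates---Uniform parabolicity}\label{S5}

The linearization of \eqref{scalar} is
\[
L=\partial_t-P^{ij}D_iD_j-P^iD_i-P_u,\qquad P^i=\partial P/\partial u_i .
\]
Since the equation is autonomous, the speed $q=u_t>0$ satisfies $Lq=0$.

\begin{lem}\label{Lspeed}
We have $q\le Ce^{-\ga t}$, and hence $F(A)\ge ce^{\ga t}$.
\end{lem}

\begin{proof}
At fixed $x$, $Du$ and $D^2u$, the $u$-derivative of \eqref{A} is
\[
-g^{-1}\dot\sigma\,(A+f'I)+g^{-1}\dot E-f''I .
\]
In a $g$-orthonormal eigenbasis of $A$, with eigenvalues $A_i>0$, we obtain
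\begin{equation}\label{Pu}
\frac{P_u}P=\tv^2\dot\sigma(\xi,\xi)
+\frac1F\sum_iF^{ii}\big(\dot\sigma_{ii}A_i+f'\dot\sigma_{ii}-\dot E_{ii}+f''\big).
\end{equation}
By \eqref{flatsmall} and $\sum F^{ii}A_i=F$, the right side is at most
$2+(1+f'')\cF/F$. Moreover $1+f''\le\frac12f''<0$, and $\cF/F\ge q$ by
\eqref{trace}. With \eqref{scales} this gives
\[
P_u\le2q-ce^{2\ga t}q^2 .
\]
Suppose that $\tilde q=qe^{\ga t}$ attains its maximum over $[0,T]\times S_0$,
$T<T^*$, at a positive time. There $Lq=0$ implies
$0\le\ga+P_u\le\ga+2\tilde q-c\tilde q^2$. So $\tilde q\le C$. Finally,
$F(A)=v^2/q$ and $v\ge c$.
\end{proof}

Curvatures near the singularity are measured against the scale
\[
\Omega=|f'|e^{-\tp}\approx e^{(\ga+\frac1n)t}.
\]
At this scale $-f$ is uniformly convex in the directions tangent to the leaves.

\begin{lem}\label{Lhess}
If $V$ is tangent to $M(t)$, then
$\breve\nabla^2f(V,V)\le-\frac12\Omega^2\breve g(V,V)$.
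\end{lem}

\begin{proof}
The Hessian of $f$ in the metric $-d\tau^2+\sigma$ is
$f''d\tau^2-\frac12f'\dot\sigma$. Identify $V$ with its projection to $S_0$. The
conformal transformation law for Hessians gives
\[
\breve\nabla^2f(V,V)=-|f'|^2g(V,V)+(f''-2|f'|^2)\,du(V)^2+f'U_0(V,V).
\]
Now use \eqref{small}, \eqref{flatsmall} and
$\Omega^2\breve g_{ij}=|f'|^2g_{ij}$.
\end{proof}

Until the end of the proof of Lemma \ref{Lcurv} all geometric quantities refer
to $\breve g$, and we omit the accent. We write $R$ and $\nabla$ for the ambient
curvature and connection, and put
\[
\cL=\frac d{dt}-F^{-2}F^{ij}(\cdot)_{;ij},\qquad \cQ=F^{ij}h_{ik}h^k_j,\qquad
\eta=-e^{\tp}d\tau ,
\]
so that $\tv=\eta(\nu)$. The following general evolution equations of the flow
\eqref{flow} come from the Codazzi and Ricci identities, see
\cite[Lemmas 2.4.1 and 2.4.4]{CP}:
\begin{align}
\cL h^j_i&=2F^{-1}h^k_ih^j_k-F^{-2}\cQ h^j_i
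+F^{-2}F^{kl,rs}h_{kl;i}h_{rs;}{}^{j}-2F^{-3}F_{;i}F_{;}{}^{j}\label{evh}\\
&\quad+F^{-2}F^{kl}*(R*h+\nabla R)+F^{-1}*R,\notag\\
\cL\tv&=-F^{-2}\cQ\tv+F^{-1}*\nabla\eta+F^{-2}(F^{ij}h^k_j)*\nabla\eta\label{evv}\\
&\quad+F^{-2}F^{ij}*(\nabla^2\eta+R*\eta).\notag
\end{align}
Here $*$ denotes universal linear combinations of contractions, in which the
ambient tensors are evaluated on $\nu$ and the tangent vectors $x_i$. The Gauss
formula $x_{;ij}=h_{ij}\nu$ and $F^{ij}h_{ij}=F$ give
\begin{equation}\label{evphi}
\cL\vp=\tfrac1n-2F^{-1}df(\nu)-F^{-2}F^{ij}\nabla^2f(x_i,x_j).
\end{equation}

\begin{lem}\label{Lcurv}
The largest principal curvature $\kappa$ of $M(t)$ satisfies
$\kappa\le Ce^{(\ga+\frac1n)t}$.
\end{lem}

\begin{proof}
For constants $\lambda,\mu\ge1$ to be chosen, let
\[
W=\log\kappa+\lambda\tv-\mu\vp-(\ga+\tfrac1n)t .
\]
Suppose that $W$ attains its maximum over $[0,T]$, $T<T^*$, at a point
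$p_0\in M(t_0)$ with $t_0>0$. Since $\tv$ and $\vp$ are bounded, it suffices to
show that $\kappa\le C\Omega$ at $p_0$.

Multiply the ambient metric by the constant $\Omega(p_0)^2$, and $\eta$ by
$\Omega(p_0)$. This leaves the flow, $\tv$ and $\vp$ unchanged, and it changes
$W$ by a constant. We now have to show $\kappa\le C$ at $p_0$. Use coordinates
centred at $p_0$ and dilated by the factor $|f'(p_0)|$. In them the new metric is
\[
e^{2(\tp-\tp(p_0))}\{-(dy^0)^2+\sigma_{ij}dy^idy^j\}.
\]
By \eqref{f2}, its derivatives at $p_0$, and those of $\eta$ and $f$, are bounded
independently of $p_0$. As $\tv\le C$, the normal and the unit tangent vectors
have bounded components. So all ambient tensors in \eqref{evh}--\eqref{evphi}
are bounded at $p_0$. In the rest of the proof $C\ge1$ is independent of
$\lambda$ and $\mu$, and we assume $\kappa\ge1$.

Choose normal coordinates on $M(t_0)$ at $p_0$ in which $(h_{ij})$ is diagonal
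and $h_{nn}=\kappa$. We may treat $\kappa$ as the component $h^n_n$. Indeed,
$h_{nn}/g_{nn}\le\kappa$, with equality at $p_0$, and there this function has the
same first and second spatial derivatives and the same time derivative as
$h^n_n$. Applying \eqref{K} to $h_{kl;n}$ gives
\[
F^{kl,rs}h_{kl;n}h_{rs;n}\le F^{-1}F_{;n}^2-\kappa^{-1}\sum_iF^{ii}h_{in;n}^2 .
\]
Hence \eqref{evh} implies
\[
F^2\cL\log\kappa\le2F\kappa+C(F+\cF)
+\kappa^{-2}\sum_iF^{ii}\big(h_{nn;i}^2-h_{in;n}^2\big).
\]
By the Codazzi equation $|h_{in;n}-h_{nn;i}|\le C$, so that
$h_{nn;i}^2-h_{in;n}^2\le C|h_{nn;i}|$. Since $W_{;i}=0$, we have
\[
\kappa^{-1}|h_{nn;i}|=|\lambda\tv_{;i}-\mu\vp_{;i}|\le C(\lambda\kappa+\mu).
\]
The last term in the estimate for $F^2\cL\log\kappa$ is therefore at most
$C(\lambda+\mu/\kappa)\cF$. Next, \eqref{evv}, \eqref{Kstar} and
$\sum F^{ii}\kappa_i=F$ give the first of the following inequalities, and
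\eqref{evphi} and Lemma \ref{Lhess} give the second:
\[
F^2\cL\tv\le-\epsilon_0F\kappa+C(F+\cF),\qquad
F^2\cL(-\vp)\le CF-\tfrac12\cF .
\]
Adding up, we find at $p_0$
\[
0\le F^2\cL W\le\big((2-\lambda\epsilon_0)\kappa+C(\lambda+\mu)\big)F
+\Big(C\lambda+\frac{C\mu}\kappa-\frac\mu2\Big)\cF .
\]
Take $\lambda=1+3/\epsilon_0$ and $\mu=4C\lambda$. If $\kappa>C(\lambda+\mu)$,
then both brackets are negative, which is impossible.
\end{proof}

We return to the notation of Section \ref{S2}.

\begin{cor}\label{Ccomp}
The eigenvalues of $rA$ stay in a compact subset of $\Gamma_+$. Consequently
$q\approx e^{-\ga t}$, $\cF\le C$ and $|P^{ij}|\le Ce^{-2\ga t}$.
\end{cor}

\begin{proof}
By \eqref{scales}, Lemma \ref{Lcurv} gives $rA\le CI$, and Lemma \ref{Lspeed}
gives $F(rA)\ge c$. Now recall that $F$ is continuous on $\bar\Gamma_+$ and
vanishes on $\partial\Gamma_+$. The remaining claims follow by homogeneity.
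\end{proof}

\section{$C^1$-estimates---Asymptotic behaviour}\label{S6}

From now on norms are taken with respect to $\bar\sigma$, which is uniformly
equivalent to $\sigma$ and to $g$.

\begin{lem}\label{Lgrad}
We have $|Du|\le Ce^{-\ga t}$, that is, $|D\vp|\le C$.
\end{lem}

\begin{proof}
Differentiating \eqref{scalar} covariantly gives
\[
Lu_k=P^{ij}(u_{ijk}-u_{kij})+P_{x^k},
\]
where $P_x$ is the derivative of $P$ with $u$ fixed and $Du$, $D^2u$ parallel.
It is given by \eqref{Pu} with $D_k$ in place of the dot and without the term
$f''$. Every remaining term has a flat factor, so $|P_x|\le Ce^{-2\ga t}q$. The
Ricci identity and Corollary \ref{Ccomp} now give, wherever $Du\ne0$,
\[
L|Du|\le|L(Du)|\le Ce^{-2\ga t}(|Du|+q).
\]
Let $\Phi=|Du|/q$. Since $Lq=0$, at a positive spatial maximum of $\Phi$ we have
$q\Phi_t\le L(q\Phi)$, and thus $\Phi_t\le Ce^{-2\ga t}(\Phi+1)$. As
$e^{-2\ga t}$ is integrable, $\Phi$ is bounded. The claim follows because
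$q\approx e^{-\ga t}$ and $Du=-rD\vp$.
\end{proof}

\section{Higher order estimates---Existence for all times}\label{S7}

We rewrite the flow in the variables \eqref{vars}. Put
$\vartheta=-r^2f''=\tg-r^2\zeta$. Differentiating $Du=-rD\vp$ gives
$-D^2u=r(D^2\vp+\vartheta\,d\vp\otimes d\vp)$. So \eqref{A} becomes
\begin{equation}\label{rA}
rA=I+r^2Y,\qquad Y=g^{-1}(D^2\vp+Z),\qquad
Z=\vartheta\,d\vp\otimes d\vp+r^{-1}E,
\end{equation}
and \eqref{scalar} becomes $\vp_t=\frac1n-v^2/F(rA)$. As an argument of a
function of eigenvalues, $Y$ may be read as the symmetric matrix
$g^{-1/2}(D^2\vp+Z)g^{-1/2}$. Define
\[
\Theta(\delta,Y)=\frac1\delta\Big(\frac1n-\frac1{F(I+\delta Y)}\Big)
=\int_0^1(F^{-2}F^{ij})(I+\theta\delta Y)\,Y_{ij}\,d\theta .
\]
The integral shows that $\Theta$ is smooth on the open set $\{I+\delta Y>0\}$,
\emph{including $\delta=0$}. There $\partial\Theta/\partial Y$ is positive
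definite. For $\delta\ge0$ the function $\Theta$ is concave in $Y$, and
\begin{equation}\label{hom}
\ell^2\Theta(\delta,Y)=\Theta(\delta/\ell^2,\ell^2Y)\qquad\forall\,\ell>0 .
\end{equation}
Let $\beta=r^2/|s|$. Since $ds/dt=2\ga|s|$, the flow takes the form
\begin{equation}\label{new}
2\ga\,\vp_s=\beta\Big\{v^2\,\Theta\big(|s|\beta,\ g^{-1}(D^2\vp+Z)\big)
+\tfrac1n\sigma^{ij}\vp_i\vp_j\Big\},
\end{equation}
with
\begin{equation}\label{gv}
g_{ij}=\sigma_{ij}-|s|\beta\vp_i\vp_j,\qquad
v^2=1-|s|\beta\sigma^{ij}\vp_i\vp_j .
\end{equation}
It holds for $-1\le s<s^*$, where $s^*\le0$ corresponds to $T^*$.

We regard the coefficients as functions of $(s,x,z)$. Here $z$ stands for the
value of $\vp$ and ranges in a bounded interval, and $\tau\in(-\epsilon,0)$ is
determined by $f(\tau)=z-t/n$. Call such a function \emph{tame} if it and its
first $s$-derivative are bounded, together with all their derivatives in $(x,z)$.

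\begin{lem}\label{Ltame}
The coefficients $\beta$, $\sigma_{ij}$, $\sigma^{ij}$ are tame, and
$\beta\ge c$. Moreover
\begin{equation}\label{Z}
Z=Z_0+Z_1(D\vp)+Z_2(D\vp,D\vp)+|s|Z_3(D\vp,D\vp,D\vp)
\end{equation}
with tame tensors $Z_0,\dots,Z_3$.
\end{lem}

\begin{proof}
Let $w=f(\tau)$. On functions of $(w,x)$ we have
\[
\partial_z=\partial_w=-r\partial_\tau,\qquad
\partial_s=-(2\tg|s|)^{-1}\partial_w,
\]
and $|s|\approx r^2$. So a function of $(w,x)$ is tame if it is bounded with all
its derivatives, and those derivatives containing $\partial_w$ are $O(r^2)$.

The functions $\zeta_j=r^j\zeta^{(j)}$, $j\ge0$, are bounded by hypothesis, and
\[
\partial_wr=\vartheta r,\qquad
\partial_w\zeta_j=j\vartheta\zeta_j-\zeta_{j+1},\qquad
\vartheta=\tg-r^2\zeta_0 .
\]
By induction, all $w$-derivatives of $\zeta$ and $\vartheta$ are bounded, and
those of $r^j$, $j\in\mathbb Z$, are $O(r^j)$. Hence all derivatives of
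$r^2\zeta$ are $O(r^2)$. This shows that $\vartheta$ is tame. It also shows that
the bounded function $\log(re^{-\tg w})$ is tame, since its $w$-derivative is
$-r^2\zeta$. The claims about $\beta=(re^{-\tg w})^2e^{2\tg z}$ follow.

Finally, the product of a flat tensor with any $r^j$ is tame. This takes care of
$\sigma_{ij}$, $\sigma^{ij}$ and the coefficients of $r^{-1}E$ as a polynomial in
$D\vp=-r^{-1}Du$. The cubic term of that polynomial carries the factor
$r^2=|s|\beta$.
\end{proof}

Fix $s_1\in(-1,s^*)$; on $[-1,s_1]\times S_0$ the solution is smooth. Fix
$\ell_0\in(0,1)$ with $\ell_0^2<1+s_1$ and smaller than half the injectivity
radius of $\bar\sigma$. For $s_0\in[s_1,s^*)$, $x_0\in S_0$ and
$0<\ell\le\ell_0$ define, in normal coordinates at $x_0$,
\[
\phi(s',y)=\vp(s_0+\ell^2s',\ell y),\qquad(s',y)\in Q_1 .
\]

\begin{lem}\label{Lloc}
Suppose that $|s_0|\le\Lambda\ell^2$ and that $|D^2\vp|\le\ell^{-2}$ on
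$[-1,s_0]\times S_0$. Then $|\phi|_{2+\alpha;Q_{1/2}}\le C$, where
$\alpha\in(0,1)$ and $C$ depend on $\Lambda$ but not on $s_0$, $x_0$ or $\ell$.
\end{lem}

\begin{proof}
By Lemmas \ref{LC0} and \ref{Lgrad}, $\phi$, $\partial\phi$ and $\partial^2\phi$
are bounded. Absorb the Christoffel symbols of $\bar\sigma$ into $Z_1$, and
multiply \eqref{new} by $\ell^2$. By \eqref{hom}, $\phi$ solves an equation of
the same form \eqref{new}--\eqref{Z}, with two changes. The explicit factor $|s|$
is replaced by
\[
|s|/\ell^2=|s_0|/\ell^2-s'\in(0,\Lambda+1],
\]
and $(Z_0,Z_1,Z_2,Z_3)$ is replaced by $(\ell^2Z_0,\ell Z_1,Z_2,\ell Z_3)$. Since
$\ell\le1$, the bounds of Lemma \ref{Ltame} persist in the new variables.

Along $\phi$ the arguments $(\delta,Y)$ of $\Theta$ are bounded, and the matrix
$I+\delta Y=rA$ is unchanged. By Corollary \ref{Ccomp}, $(\delta,Y)$ therefore
stays in a compact subset of the domain of $\Theta$. Also $v\ge c$ and
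$\beta\ge c$. Hence the right side of the equation is concave in
$\partial^2\phi$ and satisfies the bounds of Theorem \ref{TK} on a neighbourhood
of the jets of uniform size.
\end{proof}

\begin{theorem}\label{Thigh}
For every $j\ge0$ we have $|D^j\vp|+|D^j\vp_s|\le C_j$ on $[-1,s^*)\times S_0$.
\end{theorem}

\begin{proof}
We first bound $D^2\vp$. Since $Z$ is bounded, \eqref{rA} and Corollary
\ref{Ccomp} give $|s||D^2\vp|\le\Lambda$ for some constant $\Lambda$. Let
$\bar s<s^*$, and let the maximum of $|D^2\vp|$ over $[-1,\bar s]\times S_0$ be
attained at $(s_0,x_0)$. Write this maximum as $\ell^{-2}$. We may assume that
$s_0\ge s_1$ and $\ell\le\ell_0$, since otherwise it is already bounded. Then
$|s_0|\le\Lambda\ell^2$, so Lemma \ref{Lloc} applies. On the other hand
$|\partial^2\phi(0,0)|=1$, and $|\partial\phi|\le C\ell$ by Lemma \ref{Lgrad}.
Taylor's formula for $\partial\phi(0,\cdot)$ therefore yields
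\[
1\le C(\rho^\alpha+\ell/\rho)\qquad\forall\,0<\rho<\tfrac12 .
\]
Choosing $\rho$ with $C\rho^\alpha\le\frac12$, we obtain $\ell\ge c$. Thus
$|D^2\vp|\le C$.

Now Lemma \ref{Lloc} applies at every $(s_0,x_0)$ with one fixed $\ell$ and
$\Lambda=\ell^{-2}$. It bounds $|\vp|_{2+\alpha}$ uniformly up to $s^*$.

For $j\ge1$, differentiate \eqref{new} $j$ times in local spatial coordinates.
This gives a linear uniformly parabolic equation for $\partial^j\vp$. By Lemma
\ref{Ltame}, its coefficients and right side are bounded in $|\cdot|_\alpha$ as
soon as the spatial derivatives of $\vp$ up to order $j+1$ are. The Schauder
estimate then bounds $|\partial^j\vp|_{2+\alpha}$, and the theorem follows by
induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(i)}]
By Theorem \ref{Thigh}, $\vp(s,\cdot)$ converges in $C^\infty(S_0)$ as
$s\uparrow s^*$. If $T^*$ were finite, the leaves would converge smoothly to a
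graph in $\{-\epsilon<\tau<0\}$. This graph would be spacelike by Lemma
\ref{Ltilt} and convex by Corollary \ref{Ccomp}. The flow could then be
continued, a contradiction. Hence $T^*=\infty$ and $s^*=0$.
\end{proof}

\section{Convergence of $\tilde u$ and of the rescaled leaves}\label{S8}

Integrating the bounds of Theorem \ref{Thigh} in $s$, we find
$\vp_\infty\in C^\infty(S_0)$ with
\begin{equation}\label{conv}
\|\vp(t,\cdot)-\vp_\infty\|_{C^j(S_0)}\le C_je^{-2\ga t}\qquad\forall\,j\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} \textup{(ii)--(iv)}]
(ii) The bounds for $\tilde u$ are contained in \eqref{scales}. By \eqref{flim}
and \eqref{conv},
\[
\tilde u=ue^{-\tg f(u)}e^{\tg\vp}\to
\tilde u_\infty:=-\frac{e^{\tg\vp_\infty}}{\tg\sqrt m}
\]
uniformly. All spatial derivatives of $D\tilde u=-\sqrt\beta\,D\vp$ are bounded,
by Lemma \ref{Ltame} and Theorem \ref{Thigh}. So the convergence holds in
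$C^\infty(S_0)$.

(iii) By (ii), $u\to0$ in $C^\infty(S_0)$. Therefore
\[
e^{\frac2nt}\breve g_{ij}=e^{2\vp+2\psi}(\sigma_{ij}-u_iu_j)\to
e^{2\vp_\infty}\bar\sigma_{ij}
=(\tg^2m)^{\frac1{\tg}}(-\tilde u_\infty)^{\frac2{\tg}}\bar\sigma_{ij}
\]
in $C^\infty(S_0)$.

(iv) By \eqref{A} and \eqref{rA}, $(\breve h^j_i)=\tv\Omega\,(I+r^2Y)$. Here $Y$
is bounded by Theorem \ref{Thigh}, and $\breve F\approx\Omega$ by Corollary
\ref{Ccomp}. Hence
\[
\big|\breve h^j_i-\tfrac1n\breve H\delta^j_i\big|\le Cr^2\Omega
\le Ce^{-2\ga t}\breve F\le Ce^{(\frac1n-\ga)t},
\]
and $\frac1n-\ga=-\frac1{2n}(n+\omega-4)$.
\end{proof}

\begin{rem}
The limit need not be constant, because the diffusion acts only for a finite
$s$-time. Let $\chi\in C^\infty(S_0)$ be non-constant, and define $M_0$ by
$f(u)=\chi-k$ with a large constant $k$. By \eqref{rA}, $M_0$ is spacelike and
convex. Lemma \ref{LC0} gives $r\le Ce^{-\tg k-\ga t}$ with $C$ independent of
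$k$. At a spatial maximum of $\vp-\chi$ we have $D\vp=D\chi$ and
$D^2\vp\le D^2\chi$, so $\vp_t=\frac1n-v^2/F(I+r^2Y)\le Cr^2$. Likewise
$\vp_t\ge-Cr^2$ at a minimum. Hence $|\vp_\infty-\chi+k|\le Ce^{-2\tg k}$, and
$\tilde u_\infty$ is not constant for large $k$.

Starting the flow far out in this way is the idea behind the examples of Neves
\cite{Ne} and of Hung and Wang \cite{HW} in (asymptotically) hyperbolic spaces.
The example appears to be incompatible with the convergence to a constant stated
in \cite{Note}; we make no use of that paper.
\end{rem}

\end{document}
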